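# Conditional probabilities in functional regression: all Borel sets, at the minimax rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hörmann, Kuenzer and Rice proved that $P(Y\in A\mid X)$ can be estimated consistently in the functional linear model when $A$ is a continuity set of $Y$. We rescale each residual in their bootstrap by an explicit scalar. Under a Cameron–Martin condition, the resulting estimator is consistent uniformly over all Borel sets and attains the minimax rate. This holds in every separable Banach space, with unknown error law and serially dependent covariates. Without the Cameron–Martin condition, we prove consistency on continuity sets, for the new estimator and the two original ones, under weaker assumptions than were previously required.

## 1. Setting and previous results

Let $H$ be a separable Hilbert space, $B$ a separable Banach space, and $\rho:H\to B$ a bounded linear operator. We observe
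$$Y_k=\rho X_k+\varepsilon_k .$$
Throughout we assume:

**(A)** The sequence $(X_k)$ is stationary and ergodic, with $0<E\|X_1\|^2<\infty$. The errors have a common centred law $\nu$, and $\varepsilon_k$ is independent of $(X_1,\dots,X_k,\varepsilon_1,\dots,\varepsilon_{k-1})$. The pair $(X,Y)$ is a copy of $(X_1,Y_1)$ independent of the sample.

Covariates may depend on past errors, as in an autoregression. The target is $P(Y\in A\mid X)=p_A(X)$, where $p_A(x)=\nu(A-\rho x)$.

Write $y\otimes x$ for the operator $z\mapsto\langle x,z\rangle y$. Put $C=E[X\otimes X]$ and $\hat C=n^{-1}\sum_{k\le n}X_k\otimes X_k$. Given $\lambda=\lambda_n>0$, let $\hat\Pi$ be the spectral projection of $\hat C$ for $[\lambda,\infty)$. Let $\hat C^\dagger$ be the inverse of $\hat C$ on the range of $\hat\Pi$, extended by zero. The principal component estimator is
$$\hat\rho z=\sum_{k\le n}w_k(z)Y_k,\qquad w_k(z)=n^{-1}\langle\hat C^\dagger z,X_k\rangle ,$$
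with residuals $\hat\varepsilon_k=Y_k-\hat\rho X_k$.

Hörmann, Kuenzer and Rice [1] study two estimators:

* $\hat P^{\rm B}$ is the empirical law of $\hat\rho X+\hat\varepsilon_k$, $k\le n$.
* $\hat P^{\rm G}$, for Gaussian errors, is the Gaussian law with mean $\hat\rho X$ and the empirical covariance of the residuals.

Their Theorems 1–2 and Propositions 2–5 give consistency, without a rate, for each fixed $A$ with $P(Y\in\partial A)=0$. They assume fourth moments, $L^4$-$m$-approximable covariates, and one of the following.

* $B$ is a Hilbert space and $1/\lambda_n=o(\sqrt n)$. For $\hat P^{\rm G}$, $\rho$ must be Hilbert–Schmidt.
* $B=C[0,1]$, the errors are $\alpha$-Hölder, and $1/\lambda_n=o(n^{\alpha/2})$. For $\hat P^{\rm G}$, $\rho$ must also satisfy a Hölder condition. They remark that $o(n^{\alpha/(2\alpha+1)})$ suffices when $\alpha<1/2$.

To my knowledge these are the best results for general events of a functional response in this model. Rates are known for related problems:

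* For the conditional *mean*, with i.i.d. data and eigenvalues of order $i^{-b}$, the minimax $L^2$ prediction error is of order $n^{-b/(2b+2)}$ (Cai and Yuan [2], Lian [3]; see also Crambes and Mas [4]).
* For *scalar* responses, the residual distribution function is analysed in [5, 6].
* Kernel regression of $1_A(Y)$ on $X$ needs no continuity set. Its rates, however, are governed by small-ball probabilities and are logarithmic for typical infinite-dimensional covariates (Chagny and Roche [7]).

The continuity condition is a real restriction. In $C[0,1]$, the events "the curve is monotone", "its slope never exceeds $L$" and "it has exactly two peaks" have empty interior. They are continuity sets only if they have probability zero. It is suggested in [1] that consistency cannot be expected beyond continuity sets.

## 2. Results

### The estimator

Take $2n$ observations and compute $\hat\rho$ from the first $n$. Define
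$$h(z)=\sum_{k\le n}w_k(z)^2=n^{-1}\langle\hat C^\dagger z,z\rangle,\qquad J=\{j: n<j\le 2n,\ h(X_j)\le n^{-1/2}\}.$$
If $h(X)<1$, let $c_j\in(0,1]$ be the unique positive root of the quadratic equation
$$c^2+h(X-cX_j)=1.\tag{1}$$
Otherwise put $c_j=1$. Set
$$Y_j^*=\hat\rho X+c_j\hat\varepsilon_j,\qquad \hat P(A\mid X)=\frac1{\#J}\sum_{j\in J}1_A(Y_j^*).$$
If $J$ is empty, use the point mass at $0$. Thus $\hat P(\cdot\mid X)$ is a probability measure, and its only tuning parameter is $\lambda$.

### All Borel sets

**(G)** We have $\nu=\gamma*\pi$, where $\gamma$ is a centred Gaussian measure on $B$ with Cameron–Martin space $(\mathcal K,|\cdot|)$, and $\pi$ is a centred law on $\mathcal K$ with $\sigma^2=\int|a|^2\pi(da)<\infty$. Moreover $\rho(H)\subset\mathcal K$.

Both $\gamma$ and $\pi$ are unknown. Gaussian errors are the case $\pi=\delta_0$. In that case (G) says exactly that the conditional laws $\nu(\cdot-\rho x)$ are mutually absolutely continuous.

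By the closed graph theorem, $\rho:H\to\mathcal K$ is bounded. We write $|\rho|_{\rm op}$ and $|\rho|_{\rm HS}$ for its operator and Hilbert–Schmidt norms. For example, with Brownian errors and $\rho x(t)=\int_0^t\!\int_0^1 k(s,u)x(u)\,du\,ds$, we have $|\rho|_{\rm HS}=\|k\|_{L^2}$.

Let $s_1\ge s_2\ge\cdots$ be the nonzero eigenvalues of $C$, with orthonormal eigenvectors $v_i$. We will also use the condition

**(P$_b$)** For all $i,l,n$: $\;s_i\le\kappa i^{-b}$ and $\operatorname{Var}\big(\sum_{k\le n}\langle X_k,v_i\rangle\langle X_k,v_l\rangle\big)\le\kappa ns_is_l$.

For i.i.d. covariates, the variance bound follows from the usual assumption that the standardised scores have bounded fourth moments.

**Theorem 1.** *Assume (A) and (G). Then*
$$\lim_{t\to\infty}\ \limsup_{n\to\infty}\ \sup_{A\text{ Borel}}P\big(|\hat P(A\mid X)-p_A(X)|>t\delta_n\big)=0\tag{2}$$
*in each of the following cases.*

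*(a) $\lambda_n\to0$ and $1/\lambda_n=O(\sqrt n)$. Here $\delta_n\to0$ depends only on $(\lambda_n)$ and the law of $(X_k)$. In particular, $\sup_AE|\hat P(A\mid X)-p_A(X)|\to0$.*

*(b) $|\rho|_{\rm HS}<\infty$, $(X_k)$ is $L^4$-$m$-approximable, and $\lambda_n=n^{-1/2}$. Here $\delta_n=n^{-1/4}$.*

*(c) $|\rho|_{\rm HS}<\infty$, (P$_b$) holds with $b>1$, and $\lambda_n=n^{-b/(b+1)}$. Here $\delta_n=n^{-b/(2b+2)}$.*

*The limit (2) is uniform over all $B,\gamma,\pi,\rho$ with given bounds on $\sigma$ and on $|\rho|_{\rm op}$ (in (a)) or $|\rho|_{\rm HS}$ (in (b), (c)). In (c) it is also uniform over covariate processes with given $b,\kappa$.*

*In all three cases, every Borel function $\psi:B\to\mathbb R$ satisfies*
$$\sup_{z\in\mathbb R}\big|\hat P(\{\psi\le z\}\mid X)-P(\psi(Y)\le z\mid X)\big|=O_P\big(\delta_n\log(1/\delta_n)\big).\tag{3}$$

The supremum in (2) is outside the probability, so this is not a total variation bound. Statement (3) adds a rate to the uniform convergence of distribution functions in [1, Proposition 1], and needs no continuity.

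### Continuity sets, without (G)

**Theorem 2.** *Assume (A), $\lambda_n\to0$, $1/\lambda_n=O(\sqrt n)$, and one of:*

* *(E1) $B$ is a Hilbert space and $E\|\varepsilon_1\|^2<\infty$;*
* *(E2) $B=C[0,1]$ and $E\|\varepsilon_1\|_{C^\alpha}^2<\infty$ for some $\alpha\in(0,1]$;*
* *(E3) $B$ is arbitrary and $\nu$ is Gaussian.*

*If $P(Y\in\partial A)=0$, then $\hat P(A\mid X)$ and $\hat P^{\rm B}(A\mid X)$ converge in probability to $p_A(X)$. Under (E3), so does $\hat P^{\rm G}(A\mid X)$.*

This contains the consistency results of [1] listed above. Ergodicity and second moments replace $m$-approximability and fourth moments. The operator $\rho$ need only be bounded, the range of $\lambda_n$ no longer depends on $\alpha$, and Gaussian errors need no smoothness.

### Sharpness

**Theorem 3.** *In (a) and (b), let $\dim H=\infty$ and let $\nu=\gamma$ be a known centred Gaussian law. The covariates are i.i.d. centred Gaussian and independent of the errors, and $\tilde p$ ranges over all estimators based on $2n$ observations and $X$.*

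*(a) The rate is optimal. If $\gamma\neq\delta_0$, there is a half-space $A$ such that, for all $b\ge1$ and $\epsilon>0$,*
$$\liminf_n\ \inf_{\tilde p}\ \sup P\big(|\tilde p-p_A(X)|>\epsilon n^{-b/(2b+2)}\big)\ge1-12\epsilon .$$
*The supremum is over $|\rho|_{\rm HS}\le1$ and over covariate laws satisfying $E\|X\|^2\le1$ and (P$_b$) with $\kappa=2$.*

*(b) The space $\mathcal K$ cannot be enlarged by any direction. Let $y_0\in B\setminus\mathcal K$ and let $C$ have infinite rank. There is a Borel set $A$ such that, for every $n$,*
$$\inf_{\tilde p}\ \sup_{\rho=y_0\otimes\beta,\ \|\beta\|\le1}P\big(|\tilde p-p_A(X)|\ge\tfrac12\big)\ge\tfrac12 .$$

*(c) The original estimators fail. Let $H=\mathbb R$ and $\rho=0$, with i.i.d. standard normal covariates and independent Brownian errors, and let $\lambda_n\to0$. There is a Borel set $A\subset C[0,1]$ with $p_A\equiv1$ such that $\hat P^{\rm B}(A\mid X)=\hat P^{\rm G}(A\mid X)=0$ with probability tending to one.*

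Thus, in the setting of Theorem 1(c), every Borel set can be handled at the rate that is optimal for a half-space.

Theorem 1 does not follow from rates for $\hat\rho X-\rho X$. That difference typically lies outside $\mathcal K$, and an arbitrarily small shift outside $\mathcal K$ can change a probability from one to zero. Instead, equation (1) makes the squared coefficients of the errors in $Y_j^*$ sum to exactly one. Restoring the exact variance is the idea behind the classical unbiased estimators of normal probabilities and densities [8, 9]. Here the coefficients may depend on the errors, and the next section deals with that dependence.

## 3. A maximal inequality

For $\ell,\ell'\in B^*$, put $\Gamma(\ell,\ell')=\int\ell\ell'\,d\gamma$ and $f_\ell=\exp(\ell-\Gamma(\ell,\ell)/2)$. We use the following standard facts [10].

* The $f_\ell$ span a dense subspace of $L^2(\gamma)$, and $\int f_\ell f_{\ell'}\,d\gamma=e^{\Gamma(\ell,\ell')}$.
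* $\mathcal K$ is the set where $|u|=\sup\{\ell(u):\Gamma(\ell,\ell)\le1\}$ is finite. It is a separable Hilbert space, continuously embedded in $B$.
* For $u\in\mathcal K$, the measure $\gamma(\cdot-u)$ has a $\gamma$-density $\phi_u$, and $\int\phi_u\phi_{u'}\,d\gamma=e^{\langle u,u'\rangle_{\mathcal K}}$. Moreover,
$$\sup_D|\gamma(D-u)-\gamma(D)|\le|u|/2.\tag{4}$$

Let $(\mathcal F_k)$ be a filtration, and let $G_k\sim\gamma$ be $\mathcal F_k$-measurable and independent of $\mathcal F_{k-1}$. Suppose $b_1,\dots,b_n$ are predictable scalars with $\sum b_k^2\le1$, and $G'\sim\gamma$ is independent of $\mathcal F_n$. Then
$$\sum_kb_kG_k+\Big(1-\sum_kb_k^2\Big)^{1/2}G'\sim\gamma .\tag{5}$$
Indeed, applying $f_\ell$ and integrating out $G'$ gives $\prod_kf_{b_k\ell}(G_k)$. This product has mean one by successive conditioning, so the Laplace transforms agree.

**Lemma 1.** *Let $\xi_1,\dots,\xi_n$ be predictable and $H$-valued, with $\sum\|\xi_k\|^2\le\frac12$. For a bounded Borel function $f$ on $B$, $\theta\in H$ with $\|\theta\|<1$, and $u\in\mathcal K$, put*
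$$F_f(\theta,u)=\int f\Big(u+\sum_k\langle\theta,\xi_k\rangle G_k+\Big(1-\sum_k\langle\theta,\xi_k\rangle^2\Big)^{1/2}g\Big)\gamma(dg).$$
*There is an $\mathcal F_n$-measurable Hilbert–Schmidt operator $L_f$, from $H$ to a fixed Hilbert space, such that $E\|L_f\|_{\rm HS}^2\le\int f^2d\gamma$ and, almost surely, simultaneously for all $\theta$ and $u$,*
$$|F_f(\theta,u)-F_f(0,u)|\le\frac{e^{|u|^2}}{\sqrt{1-\|\theta\|^2}}\,\|L_f\theta\| .$$

*Proof.* The argument is a martingale version of the Hermite expansion of Mehler's formula. Let $\mathcal T=\bigoplus_{r\ge0}H^{\otimes r}$ be the full Fock space. Put $\mathbf e(\theta)=\sum_{r\ge0}\theta^{\otimes r}$, so that $\|\mathbf e(\theta)\|^2=(1-\|\theta\|^2)^{-1}$. We construct $\Psi_f\in\mathcal T\otimes L^2(\gamma)$ with $E\|\Psi_f\|^2\le\int f^2d\gamma$ and
$$F_f(\theta,u)=\langle\Psi_f,\mathbf e(\theta)\otimes\phi_{\sqrt2u}\rangle .\tag{6}$$

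*Construction.* Expand $f_{t\ell}=\sum_rt^rQ_r^\ell$. Comparing coefficients in $\int f_{t\ell}f_{t'\ell'}\,d\gamma=e^{tt'\Gamma(\ell,\ell')}$ gives
$$\int Q_r^\ell Q_{r'}^{\ell'}\,d\gamma=1_{\{r=r'\}}\Gamma(\ell,\ell')^r/r!.$$
Define elements of $\mathcal T$ by
$$U_0^\ell=1,\qquad U_k^\ell=\sum_{r\ge0}Q_r^\ell(G_k)\,U_{k-1}^\ell\otimes\xi_k^{\otimes r}.$$
The series converge absolutely, both pointwise and in $L^2$. Write $\Gamma=\Gamma(\ell,\ell')$. Orthogonality gives
$$E\big[\langle U_k^\ell,U_k^{\ell'}\rangle\mid\mathcal F_{k-1}\big]=\langle U_{k-1}^\ell,U_{k-1}^{\ell'}\rangle\, e^{\|\xi_k\|^2\Gamma}.$$
Since $t_k=\sum_{i\le k}\|\xi_i\|^2$ is predictable, it follows that
$$E\big[\langle U_n^\ell,U_n^{\ell'}\rangle e^{(1-t_n)\Gamma}\big]=e^{\Gamma}.$$

Put $\Psi_{f_\ell}=U_n^\ell\otimes f_{\ell/\sqrt2}$. Then $\langle\Psi_{f_\ell},\Psi_{f_{\ell'}}\rangle=\langle U_n^\ell,U_n^{\ell'}\rangle e^{\Gamma/2}$. Because $1-t_n\ge\frac12$, the difference $e^{(1-t_n)\Gamma}-e^{\Gamma/2}$ is a power series in $\Gamma$ with nonnegative coefficients. By Schur's product theorem, its product with $\langle U_n^\ell,U_n^{\ell'}\rangle$ is a positive semidefinite kernel in $(\ell,\ell')$. Hence, for finite sums,
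$$E\Big\|\sum_ix_i\Psi_{f_{\ell_i}}\Big\|^2\le\Big\|\sum_ix_if_{\ell_i}\Big\|_{L^2(\gamma)}^2 .$$
So $f\mapsto\Psi_f$ extends to a linear contraction on $L^2(\gamma)$.

*Identity (6) for fixed $(\theta,u)$.* For $f=f_\ell$, both sides equal $e^{\ell(u)}\prod_kf_{\langle\theta,\xi_k\rangle\ell}(G_k)$. By (5), every Borel $f\in L^2(\gamma)$ satisfies
$$E|F_f(\theta,u)|\le\int|f|\phi_u\,d\gamma\le e^{|u|^2/2}\|f\|_{L^2(\gamma)}.$$
Both sides of (6) are therefore continuous maps from $L^2(\gamma)$ to $L^1(P)$. By density, (6) holds almost surely for each fixed $f,\theta,u$.

*Identity (6) for all $(\theta,u)$ at once.* If $f$ is bounded and continuous, both sides are continuous in $(\theta,u)$. By separability, one null set then serves for all $(\theta,u)$.

The bounded Borel functions with this property are closed under bounded pointwise limits. Indeed, the left side of (6) converges everywhere, and the $\Psi$'s converge in norm almost surely along a subsequence. Hence every bounded Borel function has the property.

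*Conclusion.* We have $\mathbf e(\theta)-\mathbf e(0)=\theta\otimes\mathbf e(\theta)$. The component of $\Psi_f$ in
$$\bigoplus_{r\ge1}H^{\otimes r}\otimes L^2(\gamma)=H\otimes\big(\mathcal T\otimes L^2(\gamma)\big)$$
is a Hilbert–Schmidt operator $L_f:H\to\mathcal T\otimes L^2(\gamma)$. By (6),
$$F_f(\theta,u)-F_f(0,u)=\langle L_f\theta,\mathbf e(\theta)\otimes\phi_{\sqrt2u}\rangle.$$
Apply Cauchy–Schwarz, using $\|\phi_{\sqrt2u}\|_{L^2(\gamma)}=e^{|u|^2}$. ∎

## 4. The covariates

We call the setting of Theorems 1(a) and 2 the *ergodic case*, and those of Theorem 1(b), (c) the *rate cases*. For a sequence $\mu=\mu_n\ge\lambda_n$, used only in the proofs, put
$$C_\mu=C+\mu I,\qquad N=\sum_i\frac{s_i}{s_i+\mu},\qquad q=\frac\mu\lambda,\qquad a_n=\sqrt\mu+q\sqrt{N/n}.$$
Here $N$ is the effective dimension of [11]. By dominated convergence, $\mu N\to0$ whenever $\mu\to0$.

Let $V=C_\mu^{-1/2}X$ and $V_k=C_\mu^{-1/2}X_k$. Then $E\|V\|^2=N$ and $E[V\otimes V]\preceq I$.

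**Lemma 2.** *We can choose $\mu_n\to0$ so that $qN=o(\sqrt n)$ and, with probability tending to one,*
$$C_\mu\preceq2(\hat C+\mu I).\tag{7}$$
*In the ergodic case, $\delta_n:=n^{-1/2}+a_n\sqrt N\to0$. In the rate cases, $n^{-1/2}+a_n=O(\delta_n)$ and, with probability tending to one,*
$$n^{-1}\sum_{n<j\le2n}V_j\otimes V_j\preceq2I.\tag{8}$$

*Proof. Ergodic case.* The ergodic theorem in the space of Hilbert–Schmidt operators gives $\|\hat C-C\|\to0$. Choose $\mu_n\ge\lambda_n$ tending to zero so slowly that $P(\|\hat C-C\|>\mu_n/2)\to0$. This gives (7). Also $qN/\sqrt n=\mu N/(\lambda\sqrt n)\to0$, and hence $\delta_n\to0$.

*Rate cases.* Take $\mu=\lambda$, and put $\Delta=C_\lambda^{-1/2}(\hat C-C)C_\lambda^{-1/2}$. By stationarity, both (7) and (8) follow from $E\|\Delta\|_{\rm HS}^2\to0$.

In case (c), $N=O(\lambda^{-1/b})=O(n^{1/(b+1)})=o(\sqrt n)$, which gives the bound on $a_n$. Expanding in the basis $(v_i)$ gives $E\|\Delta\|_{\rm HS}^2\le\kappa N^2/n\to0$.

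In case (b), $N=o(1/\lambda)=o(\sqrt n)$, so $a_n=O(n^{-1/4})$. To bound $\Delta$ we use Hannan's projection method. By definition [12], $X_m\in L^4$ is a fixed function of i.i.d. innovations $(\zeta_m,\zeta_{m-1},\dots)$, and $\sum_m\|X_m-X_m'\|_{L^4}<\infty$. Here $X_m'$ is obtained by resampling the $\zeta_i$ with $i\le0$. Let $\mathcal I_k=\sigma(\zeta_i:i\le k)$ and
$$D_m=E[X_m\otimes X_m\mid\mathcal I_0]-E[X_m\otimes X_m\mid\mathcal I_{-1}].$$
Since $X_m'$ is independent of $\mathcal I_0$, we have $\|D_m\|_{L^2({\rm HS})}\le2\|X\|_{L^4}\|X_m-X_m'\|_{L^4}$, which is summable.

Each $X_k\otimes X_k-C$ is the sum over $m\ge0$ of time shifts of $D_m$. For fixed $m$ these shifts are martingale differences in $k$. As $\lambda=n^{-1/2}$, we get
$$\|\Delta\|_{L^2({\rm HS})}\le\sum_{m\ge0}\big\|\lambda C_\lambda^{-1/2}D_mC_\lambda^{-1/2}\big\|_{L^2({\rm HS})}.$$
On the right, the $(i,l)$ entry of $D_m$ is multiplied by $\lambda/\sqrt{(s_i+\lambda)(s_l+\lambda)}$. This factor is at most one and tends to zero. Dominated convergence finishes the proof. ∎

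Put $R=C_\mu^{1/2}\hat C^\dagger C_\mu^{1/2}$ and $\hat\Pi^\perp=I-\hat\Pi$. Conjugating (7) by $(\hat C^\dagger)^{1/2}$ and by $\hat\Pi^\perp$ gives
$$\|R\|\le4q,\qquad\|\hat\Pi^\perp C_\mu^{1/2}\|\le2\sqrt\mu .\tag{9}$$
For $v=C_\mu^{-1/2}z$ we have
$$w_k(z)=n^{-1}\langle Rv,V_k\rangle,\qquad h(z)=n^{-1}\langle Rv,v\rangle.\tag{10}$$
Hence $h(X)$ and $n^{-1}\sum_{j>n}h(X_j)$ are both $O_P(qN/n)=o_P(n^{-1/2})$.

Write $z_j=X-c_jX_j$. Since $\sqrt h$ is a seminorm, with probability tending to one we have $h(X)\le n^{-1/2}$ and
$$\#J\ge n/2,\qquad 1-c_j\le h(z_j)\le4n^{-1/2}\le\tfrac12\quad(j\in J).\tag{11}$$
All pathwise estimates below are made on the event where these bounds and (7) hold, together with (8) in the rate cases. We write $\operatorname{av}$ for the average over $j\in J$.

**Lemma 3.** *Let $T$ be a random operator on $H$, independent of $X$. Suppose that $\|T\|=O_P(a_n)$ in the ergodic case, or that $\|T\|_{\rm HS}=O_P(a_n)$ in the rate cases. Then $\operatorname{av}\|TC_\mu^{-1/2}z_j\|=O_P(\delta_n)$.*

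*Proof.* The average is at most $\|TV\|+(2n^{-1}\sum_{j>n}\|TV_j\|^2)^{1/2}$. This is at most $\|T\|\,O_P(\sqrt N)$, which settles the ergodic case. In the rate cases, $E[\|TV\|^2\mid T]\le\|T\|_{\rm HS}^2$, and (8) bounds the second term by $2\|T\|_{\rm HS}$. ∎

Finally, for a constant $M\ge1$, put $\tau=2MnN$ and
$$\xi_k=\tau^{-1/2}V_k\,1\Big\{\sum_{i\le k}\|V_i\|^2\le\tau/2\Big\},\qquad k\le n.\tag{12}$$
Then $\xi_k$ depends only on $X_1,\dots,X_k$, and $\sum\|\xi_k\|^2\le\frac12$. By Markov's inequality, the event $\Omega_M$ that all the indicators equal one has probability at least $1-1/M$. It therefore suffices to prove $O_P$ bounds on $\Omega_M$ for each fixed $M$.

## 5. Proof of Theorem 1

Enlarge the probability space so that $\varepsilon_k=G_k+\eta_k$ with $(G_k,\eta_k)\sim\gamma\otimes\pi$. To do so, draw this pair from its conditional law given the sum, using independent auxiliary randomness for each $k$. Let
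$$\mathcal F_k=\sigma(X_1,\dots,X_{k+1};\ G_i,\eta_i,\ i\le k).$$
Then $(G_k,\eta_k)$ is independent of $\mathcal F_{k-1}\vee\sigma(X)$.

Since $\sum_kw_k(z)X_k=\hat\Pi z$, we have
$$Y_j^*=\rho X+\sum_{k\le n}w_k(z_j)G_k+c_jG_j+c_j\eta_j+d_j,\tag{13}$$
where
$$d_j=-\rho\hat\Pi^\perp z_j+\sum_{k\le n}w_k(z_j)\eta_k\in\mathcal K.$$
For a Borel set $A$, put $f^A(y)=\int1_A(y+a)\pi(da)$. Then $p_A(X)=\int f^A(\rho X+g)\gamma(dg)$ and $\int(f^A)^2d\gamma\le\nu(A)$.

**Step 1: sampling error.** For $j>n$, let $\bar p_j(A)=P(Y_j^*\in A\mid\mathcal F_{j-1},X)$. The event $\{j\in J\}$ is measurable with respect to $\mathcal F_{j-1}\vee\sigma(X)$. Hence
$$Z(A)=\sum_{j\in J}\big(1_A(Y_j^*)-\bar p_j(A)\big)$$
is a sum of martingale differences, and
$$EZ(A)^2\le\sum_{n<j\le2n}E\bar p_j(A)\le n.\tag{14}$$
So $\hat P(A\mid X)-\operatorname{av}\bar p_j(A)=O_P(n^{-1/2})$.

**Step 2: Cameron–Martin shifts.** Given $\mathcal F_{j-1}$ and $X$, everything in (13) is fixed except $G_j$ and $\eta_j$. Define
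$$p_j^\circ(A)=\int f^A\Big(\rho X+\sum_{k\le n}w_k(z_j)G_k+c_jg\Big)\gamma(dg).$$
Condition also on $\eta_j=a$, and apply (4) with $u=(d_j-(1-c_j)a)/c_j$. By (11), for all $A$ at once,
$$|\bar p_j(A)-p_j^\circ(A)|\le|d_j|+4\sigma n^{-1/2}.$$

By (10), $d_j=TC_\mu^{-1/2}z_j$, where
$$T=-\rho\hat\Pi^\perp C_\mu^{1/2}+\Big(n^{-1}\sum_{k\le n}\eta_k\otimes V_k\Big)R:\ H\to\mathcal K .$$
The terms $\eta_k\otimes V_k$ are martingale differences, so $E\|n^{-1}\sum\eta_k\otimes V_k\|_{\rm HS}^2=\sigma^2N/n$. Together with (9), this shows that $T$ satisfies the hypothesis of Lemma 3. Thus $\operatorname{av}|d_j|=O_P(\delta_n)$.

**Step 3: the Gaussian part.** Put $\theta_j=n^{-1}\sqrt\tau\,RC_\mu^{-1/2}z_j$. By (9)–(11),
$$\max_{j\in J}\|\theta_j\|^2\le\frac\tau{n}\|R\|\max_{j\in J}h(z_j)\le\frac{32MqN}{\sqrt n}\to0 .$$
On $\Omega_M$, equations (10) and (12) give $\langle\theta_j,\xi_k\rangle=w_k(z_j)$. Equation (1) then says exactly that
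$$c_j^2=1-\sum_k\langle\theta_j,\xi_k\rangle^2 .$$
Therefore $p_j^\circ(A)=F_{f^A}(\theta_j,\rho X)$, while $p_A(X)=F_{f^A}(0,\rho X)$.

Lemma 1 holds simultaneously for all arguments, so we may insert these random ones. For large $n$,
$$|p_j^\circ(A)-p_A(X)|\le2e^{|\rho X|^2}\|L_{f^A}\theta_j\|.\tag{15}$$
The operator $n^{-1}\sqrt\tau\,L_{f^A}R$ is independent of $X$ and has Hilbert–Schmidt norm $O_P(q\sqrt{N/n})$. Lemma 3 gives $\operatorname{av}\|L_{f^A}\theta_j\|=O_P(\delta_n)$. Also $e^{|\rho X|^2}=O_P(1)$.

Steps 1–3 prove (2), because $A$ entered only through the bounds $EZ(A)^2\le n$ and $E\|L_{f^A}\|_{\rm HS}^2\le1$. The error law and $\rho$ entered only through $\sigma$ and the stated norm of $\rho$. In case (c), the covariates entered only through $b$ and $\kappa$. This gives the asserted uniformity.

**Step 4: proof of (3).** We use the Rademacher–Menshov decomposition. Let $m=\lceil\delta_n^{-2}\rceil$. Take the sets $\{\psi<z\}$ and $\{\psi\le z\}$, where $z$ runs over the $i/m$-quantiles of $\psi$ under $\nu$, $0<i<m$. Arrange them, with repetitions, in a chain
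$$\emptyset=A_0\subset A_1\subset\dots\subset A_{2^r}=B,\qquad r=O(\log m).$$
Every set $\{\psi\le z\}$ either belongs to the chain or lies between two members whose difference $D$ has $\nu(D)\le1/m$. For such $D$, Cauchy–Schwarz gives
$$p_D(X)=\int f^D\phi_{\rho X}\,d\gamma\le e^{|\rho X|^2/2}\delta_n.$$
By monotonicity, it suffices to bound the maximal error over the chain.

Let $\mathcal D$ be the family of blocks $A_{i2^l}\setminus A_{(i-1)2^l}$, $0\le l\le r$. The blocks of each level $l$ partition $B$, and each $A_i$ is a disjoint union of at most $r+1$ blocks. By (14),
$$E\max_iZ(A_i)^2\le(r+1)\sum_{D\in\mathcal D}EZ(D)^2\le(r+1)^2n.$$
The bound of Step 2 already holds for all sets at once.

For Step 3, let $L\theta=(L_{f^D}\theta)_{D\in\mathcal D}$. Then $E\|L\|_{\rm HS}^2\le\sum_D\nu(D)=r+1$. Summing (15) over blocks gives
$$\max_i|p_j^\circ(A_i)-p_{A_i}(X)|\le2e^{|\rho X|^2}\sqrt{r+1}\,\|L\theta_j\| .$$
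By Lemma 3, the maximal error over the chain is $O_P((r+1)\delta_n)$. ∎

## 6. Proof of Theorem 2

**Lemma 4.** *Let $S=\sum_{k\le n}\varepsilon_k\otimes\xi_k:H\to B$, with $\xi_k$ as in (12). Under (E1), (E2) or (E3), $E\|S\|$ is bounded by a constant depending only on $\nu$.*

*Proof.* Under (E1), orthogonality gives $E\|S\|_{\rm HS}^2\le E\|\varepsilon_1\|^2$.

Under (E2), $\|S\|=\sup_t\|S(t)\|$, where $S(t)=\sum_k\varepsilon_k(t)\xi_k$. Dyadic expansion of $t$ gives
$$\|S\|\le\|S(0)\|+\sum_{r\ge0}\max_{1\le i\le2^r}\big\|S(i2^{-r})-S((i-1)2^{-r})\big\| .$$
The first term has second moment at most $E\varepsilon_1(0)^2$.

Fix $p>\max(2,1/\alpha)$. Martingale differences $y_k$ in $L^p$ satisfy $E\|\sum y_k\|^2\le(p-1)\sum E\|y_k\|^2$ [13]. The same holds in $\ell^p(H)$, which embeds isometrically in an $L^p$ space. Bounding the $r$th maximum by the $\ell^p(H)$ norm, we find that its mean is at most
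$$\sqrt{p-1}\;2^{r(1/p-\alpha)}\big(E\|\varepsilon_1\|_{C^\alpha}^2\big)^{1/2}.$$
This is summable in $r$.

Under (E3), let $(g_i)$ be standard normal variables, independent of each other and of the sample. Put $b_k=\sum_ig_i\langle\xi_k,v_i\rangle$ and $W=\sum_kb_k\varepsilon_k$. Given the sample, $\ell(W)\sim N(0,\|S^*\ell\|^2)$ for every $\ell\in B^*$. Hence $E\|S\|\le\sqrt{\pi/2}\,E\|W\|$.

The $b_k$ are predictable once $(g_i)$ is added to the initial $\sigma$-field, and $E\sum b_k^2\le1$. Stop the sum just before $\sum b_k^2$ exceeds $t$. By (5) and Jensen's inequality, the stopped sum has sixth moment at most $t^3E\|\varepsilon_1\|^6$, which is finite by Fernique's theorem. So
$$P(\|W\|>x)\le t^{-1}+t^3x^{-6}E\|\varepsilon_1\|^6 .$$
Take $t=x^{3/2}$ and integrate over $x\ge1$. ∎

On $\Omega_M$ we have
$$(\hat\rho-\rho)C_\mu^{1/2}=-\rho\hat\Pi^\perp C_\mu^{1/2}+n^{-1}\sqrt\tau\,SR.$$
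Lemma 4 and (9) therefore give
$$\|(\hat\rho-\rho)C_\mu^{1/2}\|=O_P(a_n),\qquad\text{where } a_n\sqrt N\to0.\tag{16}$$
A segment joining $A$ to its complement meets $\partial A$. So, for every $t>0$,
$$|1_A(y')-1_A(y)|\le\|y'-y\|/t+1\{\operatorname{dist}(y,\partial A)\le t\}.\tag{17}$$
Moreover $P(\operatorname{dist}(Y,\partial A)\le t)\to0$ as $t\downarrow0$.

*The estimator $\hat P$.* Put $Y_j^0=\rho X+\varepsilon_j$, which has the law of $Y$. Then
$$Y_j^*-Y_j^0=(\hat\rho-\rho)z_j-(1-c_j)\varepsilon_j.$$
By (16), Lemma 3 and (11), $\operatorname{av}\|Y_j^*-Y_j^0\|\to0$ in probability. By (17), $\hat P(A\mid X)-\operatorname{av}1_A(Y_j^0)\to0$ in probability. The martingale argument of Step 1 gives $\operatorname{av}1_A(Y_j^0)-p_A(X)=O_P(n^{-1/2})$.

*The estimator $\hat P^{\rm B}$.* For $k\le n$, we have $\hat\rho X+\hat\varepsilon_k-Y_k^0=(\hat\rho-\rho)(X-X_k)$. By (16), the average norm of these differences is $O_P(a_n\sqrt N)$. We conclude in the same way.

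*The estimator $\hat P^{\rm G}$.* Let $g_1,\dots,g_n$ be fresh independent standard normal variables, and put $u_k=n^{-1/2}(g_k-\bar g)$. Then $\hat P^{\rm G}$ is the conditional law of $W=\hat\rho X+\sum u_k\hat\varepsilon_k$ given the sample and $X$. Since $E\|\sum u_kV_k\|^2\le N$, (16) gives
$$W=\rho X+\sum_ku_k\varepsilon_k+o_P(1).$$

Define $W'$ from an independent copy $u'$ of $u$. Gram–Schmidt turns $u,u'$ into orthonormal vectors $\tilde u,\tilde u'$, at Euclidean distance $o_P(1)$ from $u,u'$. The variables $G=\sum\tilde u_k\varepsilon_k$ and $G'=\sum\tilde u_k'\varepsilon_k$ have law $\nu$, and $G,G',X$ are independent. Also $W=\rho X+G+o_P(1)$ and $W'=\rho X+G'+o_P(1)$. By (17), we may replace $W,W'$ by $\rho X+G,\rho X+G'$ inside the indicators at a cost of $o(1)$. Thus
$$E\big(\hat P^{\rm G}(A\mid X)-p_A(X)\big)^2=E\big[(1_A(W)-p_A(X))(1_A(W')-p_A(X))\big]\to0 .\qquad∎$$

## 7. Proof of Theorem 3

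**(a)** Choose $\ell\in B^*$ with $\Gamma(\ell,\ell)=1$, and let $y_0=\int\ell(g)g\,\gamma(dg)$. Then $|y_0|=\ell(y_0)=1$. Take $A=\{\ell>0\}$ and $\rho=y_0\otimes\beta$. We have $|\rho|_{\rm HS}=\|\beta\|$ and $p_A(X)=\Phi(\langle\beta,X\rangle)$, where $\Phi$ is the standard normal distribution function.

Put $d=\lceil n^{1/(b+1)}\rceil$ and $s=d^{-b}$. Then $ns\le d$ and $\sqrt s\sim\delta:=n^{-b/(2b+2)}$. Let the covariates be $N(0,sI_d)$ on a $d$-dimensional subspace of $H$. This law belongs to the stated class. Give $\beta$ the prior $N(0,I_d/(2d))$. Then $\|\beta\|\le1$ and $|\langle\beta,X\rangle|\le1$ with probability tending to one.

The variable $Y_k-\ell(Y_k)y_0$ does not involve $\beta$ and is independent of $\ell(\varepsilon_k)$. The posterior of $\beta$ is therefore Gaussian with precision $\Lambda=2dI_d+\sum_{k\le2n}X_k\otimes X_k$. So $\langle\beta,X\rangle$ is conditionally normal, with variance
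$$\langle\Lambda^{-1}X,X\rangle\ge\|X\|^4/\langle\Lambda X,X\rangle.$$
Now $\langle\Lambda X,X\rangle/\|X\|^2$ has the law of $2d+s\chi^2_{2n}$, and $\|X\|^2/(sd)\to1$ in probability. Hence, with probability tending to one, the former is at most $5d$ and the conditional variance is at least $s/9$.

Since $\Phi'\ge1/5$ on $[-1,1]$, the set $\{t\in[-1,1]:|\tilde p-\Phi(t)|\le\epsilon\delta\}$ has length at most $10\epsilon\delta$. The Bayes probability that $|\tilde p-p_A(X)|\le\epsilon\delta$ is therefore at most
$$\frac{30\epsilon\delta}{\sqrt{2\pi s}}+o(1)\le12\epsilon+o(1),$$
uniformly in $\tilde p$. Restricting the prior to $\|\beta\|\le1$ changes this by $o(1)$.

**(b)** Since $y_0\notin\mathcal K$, there are $\ell_m\in B^*$ with $\ell_m(y_0)=1$ and $\Gamma(\ell_m,\ell_m)\le2^{-m}$. Then $\ell_m\to0$ $\gamma$-almost everywhere. For $A=\{\limsup_m\ell_m>0\}$, this gives $p_A(X)=1\{\langle\beta,X\rangle>0\}$.

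For $d>2n$ and $t>0$, use the prior $\beta=t\sum_{i\le d}g_is_i^{-1/2}v_i$, with independent standard normal $g_i$. Reveal $X$ and all the $X_k$, $\varepsilon_k$ and $\langle\beta,X_k\rangle$. These determine the data, and they impose $2n$ linear constraints on $(g_i)$.

Conditionally, $\langle\beta,X\rangle/t$ is normal. Its mean has second moment $2n$, and its variance has law $\chi^2_{d-2n}$. As $d\to\infty$, the conditional probability that $p_A(X)=1$ therefore tends to $\frac12$ in probability, and its law does not depend on $t$.

No number is at distance less than $\frac12$ from both $0$ and $1$. So the Bayes probability of an error of at least $\frac12$ is at least $\frac12-o(1)$ as $d\to\infty$. First let $t\to0$, so that $P(\|\beta\|>1)\to0$, and then let $d\to\infty$.

**(c)** Let $A$ be the set of paths whose quadratic variation along the dyadic partitions exists and equals one. Then $p_A\equiv1$. Almost surely, simultaneously for all $x\in\mathbb R^n$, the path $\sum x_k\varepsilon_k$ has quadratic variation $\sum x_k^2$.

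With probability tending to one, $\hat C\ge\lambda$, so that $\hat\rho$ is the least squares estimator. Write $\Sigma=\sum_{k\le n}X_k^2$. Then
$$\hat\rho X+\hat\varepsilon_j=\varepsilon_j+\frac{X-X_j}{\Sigma}\sum_{k\le n}X_k\varepsilon_k$$
has quadratic variation $1+(X^2-X_j^2)/\Sigma$. This differs from one almost surely, so $\hat P^{\rm B}(A\mid X)=0$.

For $\hat P^{\rm G}$, use the representation $W=\hat\rho X+\sum u_k\hat\varepsilon_k$ from Section 6. The coefficients of the $\varepsilon_k$ in $W$ form an affine function of $(g_1,\dots,g_n)$ of rank at least $n-2$. For $n\ge3$, their sum of squares is a nonconstant polynomial in $(g_k)$, so it equals one with probability zero. Hence $\hat P^{\rm G}(A\mid X)=0$. ∎
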